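\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\begin{center}
{\LARGE Exact Solution of Non-commutative JT Gravity\\[2mm] in the Embedding Space Approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We extend the embedding space formulation of Euclidean Jackiw-Teitelboim gravity to finite values of the non-commutativity parameter $\alpha$ and solve the classical theory. To all orders in $\alpha$, the dilaton remains the normal component of the gauge potential. For every $\alpha$ outside a discrete set we find all solutions obeying natural fall-off conditions. They form exactly four sectors. One deforms the commutative solutions, while the other three are flat but not pure gauge, and carry a $U(1)$ flux of order $1/\alpha$. We give an exact counterpart of the solution which generates the induced metric. We then derive the boundary action. In the first sector it is the Schwarzian action, with no corrections in $\alpha$, plus a decoupled $U(1)$ mode. In two of the new sectors it is the action of a conical defect whose angle is fixed by $\alpha$. We also find the general solution, to all orders, of the non-commutative action proposed by Pinzul, Stern and Xu.
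\end{abstract}

\section{Introduction}

Jackiw-Teitelboim (JT) gravity \cite{JT} can be written as a BF theory for the group $SU(1,1)$ \cite{BF}, and on a disc it reduces to a Schwarzian action on the boundary \cite{MSY,BFS}. Pinzul, Stern and Xu \cite{PSX} formulated the gauge theory on a hyperboloid in three-dimensional Minkowski space. Their only field is a three-component potential, whose normal component is the dilaton. They conjectured the general solution, found the pure gauge which generates the induced metric, and proposed an action on the non-commutative hyperboloid. They left open the solution of the non-commutative theory, the role of its extra $U(1)$ field, and the recovery of the Schwarzian, even in the commutative case. Here we address these questions at finite values of the non-commutativity parameter $\alpha$.

The idea is to split the three covariant coordinates into a radius and a direction, and to describe the direction by an operator with constant square. Such an operator was used by Steinacker and Szabo to solve Yang-Mills theory on the fuzzy sphere \cite{SS}, following \cite{GS}. We borrow from them the constraint on this operator and the identification of its scalar part with the field strength. Multiplying the field strength by the deviation of the radius from one gives an action for JT gravity. Its equations say that the direction generates a representation of $su(1,1)$, and that the radius commutes with it.

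On the fuzzy sphere the representations that arise are finite dimensional and unitary. Here they are infinite dimensional, and preserve only an indefinite inner product. This has a physical consequence. The Casimir operator allows two lowest weights, $k$ and $1-k$, and both occur. {\it As a result the non-commutative disc carries four classes of flat connections, where the commutative disc has one.} We prove that there are no others, and obtain the exact boundary action for each class.

Apart from \cite{PSX}, the closest earlier work is that of Cacciatori et al.\ \cite{Cac}, who wrote JT gravity on the Moyal plane. They gave its local pure gauge solutions, including $AdS_2$, and related it to the commutative theory by a Seiberg-Witten map. As they stress, that argument is perturbative and discards boundary terms, and they do not classify the solutions. Our main results concern the non-perturbative solutions and the boundary terms. We know of no earlier derivation of the Schwarzian action from a non-commutative bulk theory.

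The article is arranged as follows. In section 2 we define the theory and show that it reduces to that of \cite{PSX}. In section 3 we give the general solution and the solution associated with the induced metric. We also solve the non-commutative action of \cite{PSX}, which explains why a different action is needed. Section 4 derives the boundary dynamics, and section 5 contains concluding remarks. The normal form on which the classification rests is proved in the appendix.

\section{Embedding space formulation of non-commutative JT gravity}

\subsection{Non-commutative Euclidean $AdS_2$}

We follow the conventions of \cite{PSX}. Thus $\eta={\rm diag}(-++)$, $\epsilon^{012}=1$, and the matrices $(\tau_0,\tau_1,\tau_2)=(\sigma_3,i\sigma_1,i\sigma_2)$ obey
\be
\tau_a\tau_b=-i\epsilon_{abc}\tau^c-\eta_{ab}\;.\label{tau}
\ee
The hyperboloid $X^aX_a=-1$, $X^0\ge1$, has Poisson brackets $\{X^a,X^b\}=\epsilon^{abc}X_c$ and Killing vectors $K_a=\{X_a,\cdot\,\}$. Its area form is $\vol=dX^0\wedge d\phi$, where $\phi=\arg(X^1+iX^2)$. The embedding space potential of formulation I of \cite{PSX} contains a connection one form $a$ and the dilaton $b$,
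\be
\cA_a=a(K_a)-X_a\,b\;.\label{split}
\ee
The curvature is $f=da+a^2=F\,\vol$, where
\be
F=-{\cal F}-2b\;,\qquad {\cal F}=\epsilon^{abc}X_a\,(K_b\cA_c+\cA_b\cA_c)\;,\label{Fcl}
\ee
and the JT action is $\int\tr bf$.

The non-commutative hyperboloid \cite{NC,PS} is defined by
\be
[\hat X^a,\hat X^b]=i\alpha\,\epsilon^{abc}\hat X_c\;,\qquad \hat X^a\hat X_a=-1\;,\label{alg}
\ee
with $\alpha>0$. Set $\hat X^\pm=\hat X^1\pm i\hat X^2$. We use the discrete series representation
\be
\hat X^0|n\rangle=\alpha(n+k)|n\rangle\;,\qquad
\hat X^+|n\rangle=\alpha\sqrt{(n+1)(n+2k)}\;|n+1\rangle\;,\label{rep}
\ee
where $n=0,1,\dots$, and $k>1$ is fixed by $\alpha^2k(k-1)=1$. We define
\be
\kappa=\alpha\left(k-\tfrac12\right)=\sqrt{1+\alpha^2/4}\;.
\ee
Fields are operators on ${\cal H}=\ell^2\otimes\mathbb C^2$, and the $\tau_a$ act on the second factor. The conjugation appropriate to $U(1,1)$ is $O^\ddagger=\tau_0O^\dagger\tau_0$. We call $U$ pseudo-unitary if $U^\ddagger=U^{-1}$. Anticommutators are written $[\;,\;]_+$.

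\subsection{$U(1,1)$ gauge theory}

Let $\rho_a$ be a second copy of the matrices $\tau_a$, acting on an auxiliary $\mathbb C^2$, with $\rho_a^\ddagger=\rho_a$. From (\ref{tau}) and (\ref{alg}), the square of $\Gamma_0=\hat X^a\rho_a+\alpha/2$ is $\kappa^2$. As in \cite{SS}, we define a connection to be an operator
\be
\Gamma=C^a\rho_a+C_*\;,\qquad \Gamma^2=\kappa^2\;,\qquad\Gamma^\ddagger=\Gamma\;.\label{Gam}
\ee
In components the constraint is
\be
C_*^2-C^aC_a=\kappa^2\;,\qquad \epsilon^{abc}C_aC_b=-i\,[C_*,C^c]_+\;.\label{con}
\ee
The field strength $\hat F$ is defined by
\be
C_*=\frac\alpha2\,(1-i\alpha\hat F)\;.
\ee
A connection is flat, $\hat F=0$, precisely when $C_*=\alpha/2$. The constraint then says that the $C^a$ obey (\ref{alg}).

The covariant coordinates \cite{MSSW} used in \cite{PSX} are $\hat Y_a=\hat X_a+i\alpha\hat\cA_a$. We write them as the symmetrized product of the direction $C_a$ and a radius $1-i\alpha B$,
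\be
\hat Y_a=\tfrac12\,[\,1-i\alpha B\,,\,C_a]_+\;,\qquad B^\ddagger=-B\;.\label{polar}
\ee
Our action is
\be
S=2\pi\alpha\,\Tr B\hat F\;.\label{S}
\ee
It is built from $SO(2,1)$ scalars, and is unchanged when all fields are conjugated by a pseudo-unitary operator on ${\cal H}$.

\subsection{Recovering the commutative formulation}\label{recover}

In this subsection and in subsection \ref{poly}, fields are formal power series in $\alpha$ whose coefficients are smooth matrix valued functions on the hyperboloid.\footnote{One realization, of the type used in \cite{PS}, is the Moyal product with $[x,y]=i\alpha$ and $\hat X^0+\hat X^1=e^x$, $\hat X^2=-y$, $\hat X^0-\hat X^1=(y^2+\kappa^2)e^{-x}$.} We first show that no field has been added by hand.

{\it Every potential $\hat\cA_a$ arises through (\ref{polar}) from a unique pair $(\Gamma,B)$ with $\Gamma=\Gamma_0+O(\alpha)$.}

Conjugation by $\Gamma_0$ sends $\Gamma\Gamma_0/\kappa^2=1+O(\alpha)$ to its inverse, so its logarithm anticommutes with $\Gamma_0$. The solutions of $\Gamma^2=\kappa^2$ are therefore uniquely parametrized as
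\be
\Gamma=\exp\left(i\alpha\,\xi\,\Gamma_0/\kappa^2\right)\Gamma_0=\Gamma_0+i\alpha\xi+O(\alpha^2)\;,\qquad[\xi,\Gamma_0]_+=0\;.
\ee
At $\alpha=0$ the condition on $\xi=\xi^a\rho_a+\xi_*$ reads $\xi_*=X^a\xi_a=0$. Any such $\xi$ lifts to all orders by the projection $\xi\to\frac12(\xi-\Gamma_0\xi\Gamma_0/\kappa^2)$. Now (\ref{polar}) gives $\hat\cA_a=\xi_a-X_aB+O(\alpha)$. Moreover, a change of $(\xi,B)$ by $\alpha^n(\delta\xi,\delta B)$ changes $\hat\cA_a$ by
\[
\alpha^n(\delta\xi_a-X_a\,\delta B)+O(\alpha^{n+1})\;.
\]
Since a vector splits uniquely into tangential and normal parts, (\ref{polar}) has a unique solution order by order. Uniqueness implies that this solution is gauge covariant and obeys the reality conditions.

Comparison with (\ref{split}) shows that $B\to b$ and $\xi_a\to a(K_a)$ as $\alpha\to0$. At order $\alpha^2$, the second equation in (\ref{con}) is
\be
\epsilon^{abc}(K_a\xi_b+\xi_a\xi_b)=\hat FX^c-\xi^c\;.
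\ee
Contracting with $X_c$, and applying (\ref{Fcl}) to the tangential potential $\xi_a$, we get $\hat F\to F$. The trace $2\pi\alpha\,\Tr$ becomes $\int\vol\;\tr$, so (\ref{S}) reduces to $\int\tr bf$. The traceless fields give the JT action of \cite{PSX}, and the trace parts give a decoupled abelian BF theory.

\subsection{Fall-off conditions and equations of motion}\label{fall}

At finite $\alpha$ we take $(\Gamma,B)$ as the basic variables, and we must say how they behave at infinity. As in the Toeplitz description of the quantum disc \cite{KL}, identify $|n\rangle$ with $e^{in\phi}$, and let $N=-i\partial_\phi$. For a smooth matrix function $g(\phi)$, let $T_g$ be multiplication by $g$ followed by projection on $n\ge0$. It represents a field with boundary value $g$. We write $T_+$ for the shift $T_{e^{i\phi}}$.

Fields of size $(X^0)^m$ are represented by the class $\Psi^m$ of operators whose $2\times2$ blocks satisfy
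\be
\|O_{nn'}\|\le c_p\,(1+n')^m\,(1+|n-n'|)^{-p}\qquad\mbox{for all }p\;.
\ee
These operators preserve rapidly decreasing sequences, and $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$. Elements of $\Psi^0$, $\Psi^{-1}$ and $\Psi^{-2}$ are bounded, compact and trace class, respectively. The class $\Psi^0$ consists of the bounded operators whose repeated commutators with $N$ are all bounded, so it is closed under taking bounded inverses. From the decay of Fourier coefficients,
\be
T_g\in\Psi^0\;,\qquad T_gT_{\tilde g}-T_{g\tilde g}\in\Psi^{-\infty}\;,\qquad[N,T_g]=-iT_{g'}\;.\label{toep}
\ee

At large $X^0$ one has $K^a\simeq-n^a\partial_\phi+X^0(n^a)'\,\partial/\partial X^0$, with $n^a=(1,\cos\phi,\sin\phi)$. Commutative fields which are smooth in $1/X^0$ up to the boundary then suggest the conditions
\be
C^a-\hat X^a+i\alpha\,T_{n^aa_\infty}\in\Psi^{-1}\;,\qquad B-T_{b_\infty}\in\Psi^{-1}\;,\qquad\hat F\in\Psi^{-2}\;,\label{falloff}
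\ee
which we adopt. Here $a_\infty(\phi)$ and $b_\infty(\phi)$ are arbitrary smooth $u(1,1)$-valued functions, the boundary values of $a_\phi$ and $b$. The action (\ref{S}) is then finite. Using (\ref{rep}), the conditions on $J^a=C^a/\alpha$ are equivalent to
\be
J^0-N-T_{k-ia_\infty}\in\Psi^{-1}\;,\qquad J^+-T_+\left(J^0+\tfrac12\right)\in\Psi^{-1}\;.\label{falloff2}
\ee

A gauge transformation is a pseudo-unitary $U\in T_g+\Psi^{-1}$ such that $O\to U^{-1}OU$ preserves (\ref{falloff}). By (\ref{toep}) it is enough to check this on one connection. The loop $g$ takes values in $U(1,1)$, and acts by $a_\infty\to g^{-1}a_\infty g+g^{-1}g'$ and $b_\infty\to g^{-1}b_\infty g$. We call $U$ proper if $g=1$.

Variations which vanish at infinity are $\delta B$ and $\delta\Gamma=[\Gamma,\xi]$, with $\delta B$ and $\xi$ in $\Psi^{-\infty}$ and odd under $\ddagger$. Here $\xi$ also acts on the auxiliary space. Since $\Tr B\,\delta C_*=\frac12\Tr{\rm tr}_\rho\,\xi[B,\Gamma]$, the exact equations of motion are
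\be
\hat F=0\;,\qquad[B,C^a]=0\;.\label{eom}
\ee

\section{Solutions}

\subsection{The general solution}\label{general}

In this subsection and in section 4 we assume that $2k$ is not an integer. This excludes only the values $\alpha^2=4/(l^2-1)$, $l=2,3,\dots$.

Let $H={\rm diag}(h_1,h_2)$, where each $h_i$ is $k$ or $1-k$. On the standard basis $e^i_n$ of ${\cal H}$, $i=1,2$, define
\be
J_H^0e^i_n=(n+h_i)e^i_n\;,\quad J_H^+e^i_n=\beta^i_ne^i_{n+1}\;,\quad J^-_He^i_{n+1}={\rm sgn}(n+2h_i)\,\beta_n^ie^i_n\;,\label{JH}
\ee
with $J_H^-e_0^i=0$ and $\beta^i_n=|(n+1)(n+2h_i)|^{1/2}$. The operators $\alpha J_H^a$ obey (\ref{alg}). They are hermitian for the indefinite metric $s_H$ given by
\be
s_He^i_n=s^i_ne^i_n\;,\qquad s^i_{n+1}={\rm sgn}(n+2h_i)\,s_n^i\;,\label{sH}
\ee
with $(s^1_n,s^2_n)=(1,-1)$ for large $n$. The general solution is as follows.

{\it There are exactly four gauge equivalence classes of flat connections, one for each $H$. The solutions of (\ref{eom}) obeying (\ref{falloff}) are
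\be
C^a=\alpha\,UJ_H^aU^{-1}\;,\qquad B=U\ell\,U^{-1}\;,\qquad U^\dagger\tau_0U=s_H\;.\label{gensol}
\ee
Here $U\in T_g+\Psi^{-1}$ is invertible and such that $C^a$ obeys (\ref{falloff}), and $\ell$ is a constant element of $u(1,1)$ which commutes with $H$.}

For $H={\rm diag}(k,k)$ one has $s_H=\tau_0$, so $U$ is a gauge transformation and
\be
\hat\cA_a=\frac1{i\alpha}\,U[\hat X_a,U^{-1}]-U\ell\hat X_aU^{-1}\;.\label{vac}
\ee
This is a pure gauge plus a covariantly constant normal component. It is the form conjectured in \cite{PSX} for $\alpha=0$. The other three classes show that this form is not exhaustive at finite $\alpha$.

We first show that all four classes exist. If $h_i=1-k$, the sign $s^i_n$ changes at each step with $n<2k-2$. Hence exactly $\lfloor k\rfloor$ of the vectors $e^i_n$ have a sign opposite to the asymptotic one. List the basis vectors with $s^i_n=1$ in order of increasing $n$, and map them to $e^1_0,e^1_1,\dots$. Map those with $s_n^i=-1$ to $e^2_0,e^2_1,\dots$ in the same way. This permutation $\Pi$ obeys $\Pi^\dagger\tau_0\Pi=s_H$, so $J^a=\Pi J_H^a\Pi^{-1}$ is even under $\ddagger$.

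At large $n$, $\Pi$ only shifts $n$. The shift is zero if $h_1=h_2$. Otherwise it is $-\lfloor k\rfloor$ on the chain with lowest weight $1-k$, and $+\lfloor k\rfloor$ on the other chain. So $J^0=N+\Lambda$ up to finitely many entries, where the diagonal matrix $\Lambda$ is given by
\be
\begin{array}{c|c|c|c}
(h_1,h_2)&(\Lambda_1,\Lambda_2)&\;q\;&\theta\\ \hline
(k,k)&(k,k)&0&1\\
(1-k,k)&(1-k_f,\;k_f)&1&2k_f\\
(k,1-k)&(k_f,\;1-k_f)&1&2-2k_f\\
(1-k,1-k)&(1-k,\;1-k)&2&1
\end{array}\label{table}
\ee
and $k_f=k-\lfloor k\rfloor$. For later use we have listed the number $q$ of weights equal to $1-k$, and $\theta=1-\Lambda_1+\Lambda_2$. Since $\beta^i_n=n+h_i+\frac12+O(1/n)$, the conditions (\ref{falloff2}) hold, with
\be
a_\infty=i(\Lambda-k)\;.\label{amodel}
\ee

The four connections are inequivalent. Indeed, at large eigenvalues, the eigenvectors of $J^0$ with $\langle v|\tau_0|v\rangle>0$ have eigenvalues in $h_1+\mathbb Z$, and those with $\langle v|\tau_0|v\rangle<0$ have eigenvalues in $h_2+\mathbb Z$. These data are gauge invariant, and they determine $H$ because $2k\notin\mathbb Z$.

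In the appendix we prove that every flat connection has the form given in (\ref{gensol}), and that $H$ and $g$ can be chosen to depend only on $a_\infty$. Two flat connections with the same $H$, described by $U$ and $\tilde U$, are then related by the gauge transformation $U\tilde U^{-1}$.

It remains to solve for $B$. The operator $U^{-1}BU$ commutes with $J_H^0$, so it is block diagonal in $n$ and commutes with $H$. It also commutes with $J_H^+$, so all its blocks equal one matrix $\ell$. Finally, $B^\ddagger=-B$ is equivalent to $\ell\in u(1,1)$.

\subsection{The induced metric}\label{metric}

In \cite{PSX} the zweibein is the part $\cA^\perp$ of the potential which anticommutes with $\tau_0$, and the induced metric is generated by a group element $V^{\rm ind}$ which grows at infinity. For $b=0$, the metric evaluated on Killing vectors is $2[\cA_a^\perp,\cA_b^\perp]_+$. For the induced metric this equals $\eta_{ab}+X_aX_b$. We accordingly define
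\be
\hat g_{ab}=2\,[\hat\cA^\perp_a,\hat\cA^\perp_b]_+\;,
\ee
which is covariant under the transformations that commute with $\tau_0$.

Let $\hat\gamma=(\hat X^a\tau_a+\alpha/2)/\kappa$. This is a fuzzy chirality operator, cf.\ \cite{FI}, and $\hat\gamma^2=1$. From (\ref{rep}), $\hat\gamma\tau_0$ fixes $e_0^2$, and acts on each pair $(e^1_n,e^2_{n+1})$ as a positive matrix of unit determinant. We can therefore set
\be
\hat V=(\hat\gamma\tau_0)^{1/2}\;,\qquad\hat\cA_a=\frac1{i\alpha}\,\hat V^{-1}[\hat X_a,\hat V]\;.\label{V}
\ee
Conjugation by $\tau_0$ inverts $\hat\gamma\tau_0$, and hence inverts $\hat V$. So $\hat V$ is pseudo-unitary and $\hat V\tau_0\hat V^{-1}=\hat\gamma$. Its commutative limit is $V^{\rm ind}$, conjugated by a constant rotation. Like $V^{\rm ind}$ it is unbounded. It takes the frame (\ref{falloff}), in which the potentials are bounded, to the frame in which the zweibein is read off.

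{\it For every $\alpha$, the flat potential (\ref{V}) generates the metric
\be
\hat g_{ab}=\eta_{ab}+\tfrac12\,[\hat x_a,\hat x_b]_+\;,\label{gind}
\ee
where $\hat x_a$ commutes with $\tau_0$, and the two blocks of $\kappa\hat x_a/\alpha$ generate the discrete series with lowest weights $k\pm\frac12$.}

To see this, let $\Sigma_a=\epsilon_{abc}\tau^b\hat X^c$, so that $[\hat\gamma,\hat X_a]=-i\alpha\Sigma_a/\kappa$. The part of $\hat X_a$ which anticommutes with $\hat\gamma$ is $\frac12\hat\gamma[\hat\gamma,\hat X_a]$. It follows that
\be
\hat\cA_a^\perp=-\frac1{2\kappa}\hat V^{-1}\hat\gamma\,\Sigma_a\hat V\;,\qquad
\hat g_{ab}=-\frac1{2\kappa^2}\hat V^{-1}[\Sigma_a,\Sigma_b]_+\hat V\;.
\ee
From (\ref{tau}) and (\ref{alg}),
\be
\Sigma_a\Sigma_b=-\eta_{ab}-\hat X_b\hat X_a+\alpha\tau_a\hat X_b+i\epsilon_{abc}\,\tau_d\hat X^d\hat X^c\;.
\ee
Its symmetric part is $-\kappa^2\eta_{ab}-\frac12[L_a,L_b]_+$, where $L_a=\hat X_a-\frac\alpha2\tau_a$. This gives (\ref{gind}), with $\hat x_a=\hat V^{-1}L_a\hat V/\kappa$. The $L_a$ obey the commutation relations in (\ref{alg}) and commute with $\hat\gamma$, so the $\hat x_a$ are block diagonal and hermitian. Lastly, $L^0=\alpha(N+k+\frac12\tau_0)$ commutes with $\hat V$, which identifies the two representations.

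\subsection{Solutions of the polynomial action}\label{poly}

We return to formal power series. With $\Phi=1+\hat Y^a\hat Y_a$ and $[\hat Y]^3=\epsilon^{abc}\hat Y_a\hat Y_b\hat Y_c$, consider
\be
\hat S_c=-\frac i{4\alpha}\,\Tr\Phi\left([\hat Y]^3-i\alpha+\frac{i\alpha}2(c+1)\Phi\right).
\ee
The non-commutative action of \cite{PSX} is the case $c=1$, and $c$ is the parameter of their family of commutative actions. The equations of motion are
\be
\epsilon^{abc}\left(\hat Y_b\hat Y_c\Phi+\hat Y_b\Phi\hat Y_c+\Phi\hat Y_b\hat Y_c\right)+\left[\hat Y^a,\;[\hat Y]^3-i\alpha+i\alpha(c+1)\Phi\right]_+=0\;.\label{peom}
\ee

{\it To all orders in $\alpha$, the general solution of (\ref{peom}) is gauge equivalent to
\be
\hat Y^a=MZ^a\;,\qquad Z^a=\hat X^a-\tfrac12\,Q\,\nu^a(\nu\cdot\hat X)^{-1}\;,\label{psol}
\ee
\be
M=\frac{2-2(c+1)\Phi_0}{2-5\Phi_0}\;,\qquad Q=\frac{1-\Phi_0}{M^2}-1\;,\qquad\Phi_0=2i\alpha\ell\;,\label{MQ}
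\ee
where $\nu^a=(-1,1,0)$ and $\ell$ is a power series with constant coefficients in $u(1,1)$.}

Passing from $\hat X^a$ to $Z^a$ only adds $Q(\hat X^0+\hat X^1)^{-1}$ to $\hat X^0-\hat X^1$. This preserves the commutation relations and gives $Z^aZ_a=-1-Q$. Thus
\[
\Phi=\Phi_0\;,\qquad\epsilon^{abc}\hat Y_b\hat Y_c=-i\alpha M\hat Y^a\;,\qquad[\hat Y]^3=i\alpha M(1-\Phi_0)\;.
\]
The left side of (\ref{peom}) becomes $i\alpha\hat Y^a\left(M(2-5\Phi_0)-2+2(c+1)\Phi_0\right)$, which vanishes.

For completeness, use $\Phi=2i\alpha b+O(\alpha^2)$ and $[\hat Y]^3=i\alpha+\alpha^2(b-{\cal F})+O(\alpha^3)$. The left side of (\ref{peom}) starts at order $\alpha^2$, where its normal and tangential parts give
\be
f=\lambda\,b\;\vol\;,\qquad db+[a,b]=0\;,\qquad\lambda=2(c-2)\;.\label{ym}
\ee
Define a one form $\vartheta$ by $\vartheta(K_a)=-X_a-\nu_a/(\nu\cdot X)$. By (\ref{Fcl}), $d\vartheta=\vol$. Then (\ref{ym}) says that $a-\lambda b\vartheta$ is flat, and that $b$ is annihilated by its covariant derivative $D$. The hyperboloid is simply connected, so up to a gauge transformation $b=\ell$ is constant and $a=\lambda\ell\vartheta$. This is the limit of (\ref{psol}) as $\alpha\to0$. For $\lambda=0$ it also confirms the commutative conjecture of \cite{PSX}.

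In the same way, a solution of the linearization of (\ref{ym}) has $\delta a-\lambda\,\delta b\,\vartheta=D\xi$ for some $\xi$, and then $D(\delta b-[b,\xi])=0$. It is therefore a gauge transformation plus a change $\delta\ell$ of $\ell$. Suppose that a solution $\hat\cA$ agrees with a gauge transform of (\ref{psol}) modulo $\alpha^n$, $n\ge1$. The difference at order $\alpha^n$ solves the linearized equations. It is removed by the gauge transformation $e^{\alpha^n\xi}$ and the change $\ell\to\ell+\alpha^n\delta\ell$. The claim follows by induction. To start the induction, a commutative gauge transformation $V$ is lifted to $V(V^\ddagger V)^{-1/2}$, using the deformed product.

The decomposition (\ref{polar}) of (\ref{psol}) has $C^a=tZ^a$ and $C_*=t\alpha/2$, with $t=(1+Q/\kappa^2)^{-1/2}$. Hence $\hat F=i(t-1)/\alpha$, which gives
\be
\hat F=-2\ell+O(\alpha)\quad(c=1)\;,\qquad\hat F=\tfrac{9i}2\,\alpha\,\ell^2+O(\alpha^2)\quad(c=2)\;.
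\ee
So the action with $c=1$ is a deformation of two-dimensional Yang-Mills theory. For $c=2$ the commutative limit is JT gravity, but a generic dilaton still sources curvature at order $\alpha$. The action (\ref{S}) keeps the connection exactly flat.

\section{Boundary dynamics}

\subsection{Boundary values of flat connections}

{\it A loop $g$ in $U(1,1)$ is the boundary value of a gauge transformation if and only if it is contractible.}

Write a gauge transformation as a $2\times2$ matrix of operators $U_{ij}$ on $\ell^2$. Pseudo-unitarity gives $U_{11}^\dagger U_{11}=1+U_{21}^\dagger U_{21}$ and $U_{11}U_{11}^\dagger=1+U_{12}U_{12}^\dagger$. So $U_{11}$ is invertible, and the same holds for $U_{22}$. The index of a scalar Toeplitz operator is minus the winding number of its symbol. Hence $g_{11}$ and $g_{22}$ do not wind. Since $U(1,1)$ retracts onto $U(1)\times U(1)$, $g$ is contractible.

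Conversely, a contractible loop is a finite product of loops $e^{x(\phi)}$ with $x(\phi)\in u(1,1)$. The operator $e^{T_x}$ is pseudo-unitary. By (\ref{toep}), the $s$-derivative of $e^{-sT_x}T_{e^{sx}}$ lies in $\Psi^{-\infty}$, and so $e^{T_x}-T_{e^x}\in\Psi^{-\infty}$. Using (\ref{toep}) again, conjugation by $e^{T_x}$ preserves (\ref{falloff2}).

Two flat connections with the same $a_\infty$ can be written as in (\ref{gensol}) with the same $H$ and $g$. They are then related by a proper gauge transformation. {\it Flat connections modulo proper gauge transformations are therefore in one-to-one correspondence with the functions $a_\infty$ obtained from the four constants (\ref{amodel}) by contractible loops.} In particular, the $U(1)$ flux seen from the boundary takes only three values,
\be
\frac1{2\pi i}\oint d\phi\;\tr a_\infty=-q\,(2k-1)=-q\sqrt{1+4/\alpha^2}\;,\qquad q=0,1,2\;.\label{flux}
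\ee
Flux generated by shifting basis states is familiar from non-commutative solitons \cite{flux}. There the field strength is non-zero on the inserted states, whereas here it vanishes identically.

\subsection{Variation of the action}

Now allow variations which change $a_\infty$ and $b_\infty$, and which obey the linearizations of (\ref{Gam}) and (\ref{falloff}). {\it At any solution, in any of the four sectors,}
\be
\delta S=\oint d\phi\;\tr b_\infty\,\delta a_\infty\;,\label{dS}
\ee
{\it with no corrections in $\alpha$.}

To derive this, set $D_\pm=C^0\pm C_*$. Two of the matrix elements of $\Gamma^2=\kappa^2$ in the auxiliary space are
\be
D_+C^-=C^-D_-\;,\qquad D_-^2-C^+C^-=\kappa^2\;.\label{DD}
\ee
Conjugate the solution and its variation by the fixed operator $U$ of (\ref{gensol}), which does not affect the trace. The solution then has $B=\ell$ and $D_\pm=\alpha(N+H\pm\frac12)$. The only non-zero blocks of $C^-$ are $C^-_{n,n+1}$, and they are invertible functions of $H$. Varying (\ref{DD}), and taking the $(n,n+1)$ and $(0,0)$ blocks respectively, we get
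\begin{align}
(\delta D_+)_{nn}\,C^-_{n,n+1}+\alpha\,[H,\delta C^-_{n,n+1}]&=C^-_{n,n+1}\,(\delta D_-)_{n+1,n+1}\;,\\
\left[H-\tfrac12\,,\,(\delta D_-)_{00}\right]_+&=0\;.
\end{align}
Let $d_\pm(n)=\tr\ell\,(\delta D_\pm)_{nn}$. Multiply the first equation by $\ell\,(C^-_{n,n+1})^{-1}$ and the second by $\ell\,(H-\frac12)^{-1}$, and take traces. Since $\ell$ commutes with $H$, this gives $d_+(n)=d_-(n+1)$ and $d_-(0)=0$. The variation of $B$ does not contribute, because $\hat F=0$. The remaining sum telescopes,
\be
\delta S=\frac{2\pi i}\alpha\sum_{n\ge0}\big(d_+(n)-d_-(n)\big)=\frac{2\pi i}\alpha\lim_{n\to\infty}d_+(n)\;.
\ee
In the conjugated frame, $\delta D_++i\alpha T_{g^{-1}\delta a_\infty g}\in\Psi^{-1}$. Also $b_\infty=g\ell g^{-1}$. The limit is therefore $-\frac{i\alpha}{2\pi}\oint d\phi\,\tr b_\infty\delta a_\infty$, which proves (\ref{dS}).

\subsection{Recovering the Schwarzian}

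We impose the usual boundary conditions of the BF formulation \cite{BFS}, with the radial dependence stripped off. The commutative limit of $\hat V$ is $r\,e^{s\sigma_1/2}r^{-1}$, where $X^0=\cosh s$ and $r=e^{-i(\phi+\pi/2)\tau_0/2}$. In our frame the conditions therefore read
\begin{align}
r^{-1}a_\infty r+r^{-1}r'&=E_+-2\cL E_-+ij\;,\label{bca}\\
r^{-1}b_\infty r&=-2\zeta_1\,(E_+-2\cL E_-)+i\zeta_2\,j\;,\label{bcb}
\end{align}
where $E_\pm=\frac14(\sigma_2\mp i\sigma_3)$. The real functions $\cL(\phi)$ and $j(\phi)$ are free to vary. The constant $\zeta_1$ sets the boundary value of the dilaton, and $\zeta_2$ is its $U(1)$ analogue. Since $E_\pm^2=0$ and $\tr E_+E_-=\frac14$, equation (\ref{dS}) becomes $\delta S=\delta\oint d\phi\,(\zeta_1\cL-\zeta_2j^2)$. The action which is stationary on solutions is thus
\be
S_{\rm tot}=S+\oint d\phi\,\left(-\zeta_1\cL+\zeta_2\,j^2\right).
\ee
Varying $B$ in the interior sets $\hat F=0$, and leaves only the boundary term. The result is the following.

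{\it On flat connections modulo proper gauge transformations, the action is exactly
\be
S_{\rm tot}=-\zeta_1\oint d\phi\left({\rm Sch}(u)+\frac{\theta^2}2\,u'^2\right)+\zeta_2\oint d\phi\left(\chi'-\frac{q\kappa}\alpha\right)^2,\label{schw}
\ee
with $(q,\theta)$ given in (\ref{table}). Here $u$ ranges over all orientation preserving diffeomorphisms of the circle, $\chi$ ranges over all real periodic functions, and ${\rm Sch}(u)=u'''/u'-\frac32(u''/u')^2$.}

We must find which functions (\ref{bca}) are related to (\ref{amodel}) by a contractible loop. Such a loop is $e^{i\chi}$ times a contractible loop in $SU(1,1)$, and conjugation by $r$ preserves this class. The trace part gives $j=\chi'-q\kappa/\alpha$. For (\ref{amodel}), the traceless part of the left side of (\ref{bca}) is $-i\theta\tau_0/2$. So the condition on $\cL$ is
\be
G^{-1}G'=E_+-2\cL E_-\;,\qquad G=e^{-i\theta\phi\tau_0/2}\,G_0\;,\label{G}
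\ee
for some contractible loop $G_0$ in $SU(1,1)$.

The rest is the standard relation between Hill's equation and diffeomorphisms of the circle \cite{Hill}. Set $\psi=G_{21}+G_{22}$. The vector $(1,1)^T$ is annihilated by $E_-$, and $E_+$ maps it to $\frac i2(-1,1)^T$. The first equation in (\ref{G}) is then equivalent to
\be
\psi'=\tfrac i2\,(G_{22}-G_{21})\;,\qquad\psi''=-\tfrac12\,\cL\,\psi\;,
\ee
and $\det G=1$ becomes ${\rm Im}\,\bar\psi\psi'=\frac12$. Writing the phase of $\psi$ as $\theta u/2$, we find $u'>0$ and
\be
\psi=(\theta u')^{-1/2}\,e^{i\theta u/2}\;,\qquad\cL={\rm Sch}(u)+\frac{\theta^2}2\,u'^2\;.\label{psi}
\ee
Because $|G_{22}|>|G_{21}|$, $G_0$ is a contractible loop exactly when $e^{-i\theta\phi/2}\psi$ is periodic and does not wind. This means $u(\phi+2\pi)=u(\phi)+2\pi$. Conversely, any such $u$ defines $\psi$ by (\ref{psi}), and then $G_{22}=\frac12\psi-i\psi'$ and $G_{21}=\frac12\psi+i\psi'$ define a solution of (\ref{G}). This proves (\ref{schw}).

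For $q=0$, the action (\ref{schw}) is the Schwarzian action of the disc \cite{MSY} plus a free $U(1)$ mode. It does not depend on $\alpha$. The $U(1)$ field, which couples to gravity in the bulk, thus decouples on the boundary. For $q=1$, the first term is the action of JT gravity with a conical defect of total angle $2\pi\theta$ \cite{MT}. In the commutative theory such a defect requires a source, and its angle is arbitrary. Here there is no source, and the angle is $4\pi k_f$ or $4\pi(1-k_f)$. At the stationary point $u=\phi$, $\chi=0$, the action is
\be
S_{\rm tot}=-\pi\zeta_1\theta^2+2\pi\zeta_2\,q^2\left(\frac1{\alpha^2}+\frac14\right).
\ee
For $\zeta_2>0$, the weight $e^{-S_{\rm tot}}$ of the three new sectors is smaller than any power of $\alpha$.

\section{Concluding remarks}

We have carried the embedding space formulation of JT gravity to finite non-commutativity. The general solution is (\ref{gensol}), the induced metric survives in the form (\ref{gind}), and the boundary action is (\ref{schw}). The extra $U(1)$ field supplies a free boundary mode, and its flux (\ref{flux}) detects the sectors which have no commutative limit.

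These results have some limitations. The equivalence of $(\Gamma,B)$ with three unconstrained potentials, and the completeness of (\ref{psol}), were shown to all orders in $\alpha$ but not at finite $\alpha$. The classification at finite $\alpha$ assumes the fall-off conditions (\ref{falloff}), which single out a boundary time. It also assumes $2k\notin\mathbb Z$, and this cannot be dropped. When $2k$ is an integer, (\ref{alg}) has a representation of dimension $2k-1$. Any number of copies of it can be adjoined by the permutation of subsection \ref{general}, which gives infinitely many sectors. We have not classified the solutions in that case.

Our treatment is classical. A path integral for (\ref{S}) would require a measure, which would fix the relative weights of the four sectors. It would also be of interest to treat the Lorentzian hyperboloid, where the relevant representations have no lowest weight, and to couple the theory to matter.

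\appendix
\section{Normal form of a flat connection}

Let $C^a=\alpha J^a$ be a flat connection obeying (\ref{falloff}), and let $2k\notin\mathbb Z$. Here we construct the operator $U$ of (\ref{gensol}). The relations (\ref{alg}) read $[J^0,J^\pm]=\pm J^\pm$ and
\be
J^+J^-=(J^0-k)(J^0+k-1)\;,\qquad J^-J^+=(J^0+k)(J^0-k+1)\;.\label{JJ}
\ee

\paragraph{The spectrum.}
By (\ref{falloff2}), $J^0=N+P$ with $P\in\Psi^0$. This operator need not be self-adjoint, so we use Keldysh's theorem (\cite{GK}, Chapter V, \S10) in the following form. A bounded perturbation of a self-adjoint operator with Hilbert-Schmidt resolvent has discrete spectrum, and its generalized eigenspaces $\cV_z$ are finite dimensional and span a dense subspace.

Since $P$ preserves the domain of every power of $N$, induction on the power shows that the vectors in $\cV_z$ decrease rapidly. The algebraic relations may therefore be applied to them. Since $P$ is bounded, $\cV_z=0$ when ${\rm Re}\,z$ is sufficiently negative.

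By (\ref{JJ}), $J^+:\cV_{z-1}\to\cV_z$ is a bijection unless $z=h$, where $h$ denotes $k$ or $1-k$. These two values do not differ by an integer. Hence $\cV_{h-1}=0$, and the only possible non-zero spaces are $\cV_{h+n}=(J^+)^n\cV_h$, $n\ge0$. On $\cV_h$ we have $J^+J^-=0$, so (\ref{JJ}) gives $J^0=h$. All generalized eigenvectors are thus eigenvectors.

\paragraph{Asymptotics of eigenvectors.}
For $v_0\in\cV_h$, define $v_{n+1}=J^+v_n/\beta_n$, with $\beta_n=|(n+1)(n+2h)|^{1/2}$. Introduce the norms $|v|_{n,p}=\|(1+|N-n|)^pv\|$. The inequality $1+|x+y|\le(1+|x|)(1+|y|)$ and the Schur test give, for $O\in\Psi^m$,
\be
|Ov|_{n,p}\le c_p\,(1+n)^m\,|v|_{n,p+|m|}\;.\label{est}
\ee
Here and below the constants $c_p$ do not depend on $n$. The eigenvalue equation is $(N-n)v_n=(h-P)v_n$. Together with (\ref{est}) it gives $|v_n|_{n,p}\le c_p\|v_n\|$, by induction on $p$.

By (\ref{falloff2}), $J^+v_n=(n+h+\frac12)T_+v_n+Rv_n$ with $R\in\Psi^{-1}$. Also $\beta_n=n+h+\frac12+O(1/n)$. So for $n\ge1$,
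\be
|v_{n+1}-T_+v_n|_{n+1,p}\le c_p\,n^{-2}\,\|v_n\|\;.
\ee
In terms of the functions $w_n=e^{-in\phi}v_n$ and the Sobolev norms $\|\cdot\|_p$ on the circle, this is
\be
\|w_{n+1}-w_n\|_p\le c_p\,n^{-2}\,\|w_n\|_0\;.
\ee
Since $\sum n^{-2}$ converges, $\|w_n\|_0$ is bounded. If $v_0\ne0$, then no $v_n$ vanishes, and $\|w_n\|_0$ is also bounded away from zero. Hence $w_n$ converges to a smooth function $w$, with
\be
\|w_n-w\|_p=O(1/n)\qquad\mbox{for all }p\;,\label{rate}
\ee
and the linear map $v_0\mapsto w$ is injective.

The limit of the eigenvalue equation is $-iw'+(k-h-ia_\infty)w=0$. Equivalently, $y=e^{i(k-h)\phi}w$ solves
\be
y'+a_\infty y=0\;.\label{ode}
\ee
On going around the circle, $y$ is multiplied by $1$ if $h=k$, and by $e^{4\pi ik}\ne1$ if $h=1-k$. Bases of $\cV_k$ and $\cV_{1-k}$ therefore give linearly independent solutions of (\ref{ode}). So $d=\dim\cV_k+\dim\cV_{1-k}$ is at most two, and the limits $w^1,\dots,w^d$ are linearly independent at each $\phi$. Let $g$ be the $2\times d$ matrix with these columns.

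\paragraph{The intertwiner.}
Define $U:\ell^2\otimes\mathbb C^d\to{\cal H}$ by $Ue_n^i=v_n^i$. By (\ref{rate}), $U\in T_g+\Psi^{-1}$. The matrix $g$ has a smooth left inverse, so $U$ has a left inverse modulo compact operators, and its range is closed. The range is also dense, by Keldysh's theorem. Hence $U$ is onto, and $d\neq0$. If $U$ annihilates a vector, then applying the Riesz projectors of $J^0$ shows that all components of this vector vanish. So $U$ is invertible.

If $d=1$, there is a smooth non-vanishing row vector $x(\phi)$ with $xg=0$. Then $T_xU$ is compact, and so is $T_x$, which is impossible for a non-zero symbol. Thus $d=2$. Let $h_i$ be the weight of $v_0^i$. The definition of $v_n^i$ and (\ref{JJ}) give $J^a=UJ^a_HU^{-1}$. Moreover $U^{-1}\in\Psi^0$, so $U^{-1}-T_{g^{-1}}=U^{-1}(1-UT_{g^{-1}})$ lies in $\Psi^{-1}$.

\paragraph{The indefinite metric.}
Since $d=2$, the map $v_0\mapsto y$ identifies $\cV_k\oplus\cV_{1-k}$ with the whole solution space of (\ref{ode}), decomposed according to the multiplier. Because $a_\infty\in u(1,1)$, the product $y^\dagger\tau_0\tilde y$ of two solutions is constant. It has signature $(1,1)$, and it vanishes between solutions with different multipliers. We can therefore choose the basis so that $g^\dagger\tau_0g=\tau_0$. This choice of $g$, and the resulting $H$, refer only to $a_\infty$.

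As $(J^0)^\ddagger=J^0$, eigenvectors with different real eigenvalues are orthogonal with respect to $\tau_0$. For two chains with the same $h$, the relation $(J^+)^\ddagger=J^-$ and (\ref{JJ}) give
\be
\langle v^i_{n+1}|\tau_0|v^{i'}_{n+1}\rangle={\rm sgn}(n+2h)\,\langle v^i_n|\tau_0|v^{i'}_n\rangle\;.
\ee
These products are constant for large $n$. By (\ref{rate}) they then equal $(g^\dagger\tau_0g)_{ii'}=(\tau_0)_{ii'}$. Comparing with (\ref{sH}), we obtain $U^\dagger\tau_0U=s_H$, which completes the proof.

\end{document}
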